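\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\V}{{\cal V}}
\newcommand{\Cy}{{\cal C}_y}

\begin{document}

\title{Droplets from the tilt symmetry: thermal boundary layer and matching for pinned manifolds in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the functional renormalization group (FRG) for pinned elastic manifolds, temperature rounds the $T=0$ cusp within a {\it thermal boundary layer} (TBL). The TBL was introduced as an ansatz, and its matching to the $T=0$ theory was worked out for internal dimension $d=0$ and $N=1$ component. The later solution for general $d$ takes the droplet picture as an input. Here we prove the TBL form and its matching from the statistical tilt symmetry, for any $d$, any $N$, and Gaussian or non-Gaussian disorder. To first order in the temperature and in the separation of their arguments, all cumulants of the renormalized force are explicit functionals of a single two replica distribution. The error bound is uniform in the ratio of separation to temperature, so one formula gives the TBL, the cusp and the crossover between them. The bound holds on average over the mass, and an example shows that this average cannot be dropped. The main step is a convexity inequality which limits the probability of three nearly degenerate states. For fractional Brownian disorder in $d\le3$, at any $N$, we also prove that the layer has width $TL^{-\theta}$ and a non-zero amplitude.
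\end{abstract}

\maketitle

\section{Introduction}

The low temperature physics of a glass involves two kinds of samples. Typical ones fix the statistics of the ground state. Thermal fluctuations come from exceptional ones, in which distant configurations have almost the same energy. Elastic manifolds in a random potential, which model domain walls, contact lines and vortex lattices,\cite{wiese} are perhaps the simplest systems where one theory might describe both. Their energy is
\begin{equation}
H[u]=\sum_{\bf r}\Big[\tfrac12|\nabla u_{\bf r}|^2+\tfrac12m^2|u_{\bf r}|^2+W(u_{\bf r},{\bf r})\Big], \label{ham}
\end{equation}
where ${\bf r}$ runs over $L^d$ sites, $u_{\bf r}\in\mathbb R^N$, and the mass $m\sim1/L$ is an infrared cutoff. Displacements scale as $L^\zeta$. The statistical tilt symmetry\cite{sts} (STS) fixes the energy exponent $\theta=d-2+2\zeta$, and for $\theta>0$ the reduced temperature $TL^{-\theta}$ flows to zero. In the droplet picture\cite{droplets} a fraction $\sim TL^{-\theta}$ of the samples has two thermally active states a distance $\sim L^\zeta$ apart, so that
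\begin{equation}
\overline{(\av{u^2}-\av u^2)^n}\sim c_n\,TL^{-\theta}L^{2n\zeta}. \label{droplaw}
\end{equation}
Brackets denote thermal averages and the overline denotes the disorder average.

In the FRG\cite{fisher} the renormalized force correlator has a cusp at $T=0$, which temperature rounds within a boundary layer.\cite{chauve} Balents and Le Doussal\cite{BLD} found that this layer involves all cumulants of the disorder and has no small parameter. They proposed a scaling ansatz for the whole hierarchy, assumed that it has a solution, and related it to droplets. They also posed the {\it matching problem}. Correlations are given by derivatives at zero argument, deep inside the layer, and one must show how they are recovered from the non-analytic solution outside it. They treated this problem for $d=0$, $N=1$, and pointed out obstacles for $N>1$ and for $d>0$.

The closest subsequent work is that of Le Doussal.\cite{LD06,LD10} He expressed the FRG cumulants through the free energy in a displaced harmonic well, solved the TBL hierarchy for any $d$ in terms of droplet probabilities, and related these to the shocks of the decaying Burgers equation. The two well functions which appear below are essentially his. That solution {\it assumes} dilute two state degeneracies, as does the low temperature expansion of Ref.~\onlinecite{MLD}. It could be checked in the solvable Sinai model.\cite{toy,LD10} Boundary layers have also been obtained at $N=\infty$,\cite{LMW} and within truncations of the non-perturbative FRG.\cite{TT} The cusp has been measured numerically.\cite{middleton} Rigorous work has given roughness exponents at $T=0$ for long range disorder,\cite{DEP} and the orders of magnitude of structure functions in Burgers turbulence.\cite{boritchev}

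Two things are assumed in the droplet solution. The first is that a thermally active sample has two states, rather than three or a continuum. The second is that a shock of the outer solution is a single such degeneracy, rather than a cluster of them spread over scales between $TL^{-\theta}$ and $1$. Neither follows from the usual STS identity for the mean susceptibility, and we know of no derivation for general disorder.

In this paper we derive both, and obtain the TBL and its matching as a theorem for any $d$ and $N$. Section~\ref{sec:bl} states the result and its consequences. Section~\ref{sec:rare} bounds the probability of multiple degeneracies, using convexity of the free energy in the sources and in $m^2$. Section~\ref{sec:match} completes the proof and extends it to partial boundary layers. Its limitations are discussed in Section~\ref{sec:disc}. The appendices treat fractional Brownian disorder and give a model with an exceptional mass.

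\section{Boundary layer in any dimension}
\label{sec:bl}

\subsection{model, properties and notations}

We use the scalar product $(u,u')=L^{-d}\sum_{\bf r}u_{\bf r}\cdot u'_{\bf r}$. Displacements are measured in a unit $\xi$, fixed below, and energies in the unit $m^2L^d\xi^2$. We add a source $h$ and change $m^2$ into $(1+s)m^2$. The Gibbs measure becomes
\begin{equation}
P_{h,s}(du)\propto\exp\Big\{-\frac1\tau\Big[\tfrac12(u,(K+s)u)-(h,u)+W(u)\Big]\Big\}du,\qquad \tau=\frac{T}{m^2L^d\xi^2}, \label{gibbs}
\end{equation}
with $K=1-\nabla^2/m^2$. The source displaces the harmonic well to $v=G_sh$, where $G_s=(K+s)^{-1}$.

Only the following properties are used. Configurations form a Euclidean space of finite dimension, and $K$ is symmetric with $K\ge1$. The potential is continuous, with $W(u)=o(|u|^2)$ at infinity in almost every sample. Finally, $W(\cdot+w)-W(w)$ has the same law as $W-W(0)$ for each fixed $w$. Completing the square in (\ref{gibbs}) then gives STS in the form we need: {\it adding $w$ to all sources translates all replicas by $G_sw$, in law.}

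Other infrared regulators are included. If $K+s$ is replaced by $K+s{\sf B}$ with $0<{\sf B}\le K$, we simply take $(u,{\sf B}u')$ as the scalar product.

We fix an integer $q\ge0$, choose $\xi$ so that
\begin{equation}
\overline{\rho^{\,q+2}}\le1,\qquad\rho^2=\av{|u|^2}_{h=0,s=0}, \label{unit}
\end{equation}
and define $b=1+{\rm tr}\,K^{-1}$. Equation (\ref{unit}) is a choice of unit, and requires only that this moment be finite. If $\xi\sim L^\zeta$ at fixed $mL$, then $\tau\sim TL^{-\theta}$. For the plain mass ${\sf B}=1$, $b$ is of order $1$, $\ln L$ and $L^{d-2}$ for $d<2$, $d=2$ and $d>2$. Hence $b\tau$ vanishes as a power of $L$ whenever $\theta>0$ and $\zeta>0$. For the smooth regulator ${\sf B}=(1-\nabla^2/m^2)^{-1}$, $b$ stays bounded in all $d<4$.

\subsection{the two well formula}

Let $\V$ be a subspace of configurations, of dimension $\nu$. It may consist of the center of mass, or of any finite set of modes. We denote by $x$ the projection of $u$ on $\V$. Consider $k$ replicas in the same sample, with sources $h_1,\dots,h_k\in\V$. Let $f(x^1,\dots,x^k)$ be a $C^3$ observable which, together with its derivatives up to third order, is bounded by $(1+\sum_a|x^a|)^q$. We write $f_0(x)=f(x,\dots,x)$.

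The result is expressed through the distribution of two replicas at zero source,
\begin{equation}
\mu_s(dx,dx')=\frac1\tau\,\overline{P_{0,s}(dx)\,P_{0,s}(dx')}. \label{mu}
\end{equation}
This definition makes no reference to wells. Away from $x=x'$ it will play the role of the droplet density $D(x_1,x_2)$ of Ref.~\onlinecite{BLD}.

Suppose for a moment that there were just two states, $x$ and $x'=x+S$, with energy difference $E$. Replica $a$ would occupy $x'$ with probability
\[
p_a=p(E-t_a),\qquad t_a=(h_a,S),\qquad p(E)=\frac1{1+e^{E/\tau}} .
\]
For $n_a\in\{0,1\}$ expand $f(x+n_1S,\dots,x+n_kS)=\sum_Jc_J\prod_{a\in J}n_a$ over subsets $J$ of replicas. The difference between $\av f$ and the zero source average $\av{f_0}$ would then be
\begin{equation}
\Phi(E)=\sum_{J\ne\emptyset}c_J\Big[\prod_{a\in J}p_a-p(E)\Big]. \label{Phi}
\end{equation}
Partial fractions in $e^{E/\tau}$ give its integral,
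\begin{equation}
g(x,x')\equiv\frac12\int\Phi\,dE=\frac12\sum_{J\neq\emptyset}c_JI_J,\qquad
I_J=\sum_{a\in J}t_a\prod_{a'\in J\setminus a}\frac1{1-e^{(t_a-t_{a'})/\tau}} , \label{g}
\end{equation}
extended by continuity to equal $t_a$. The function $g$ is symmetric in $x,x'$. Writing $I_J$ as the integral of the bracket in (\ref{Phi}), one has
\begin{equation}
I_{\{a\}}=t_a,\qquad0\le\frac{\partial I_J}{\partial t_a}\le1,\qquad\Big|I_J-\min_{a\in J}t_a\Big|\le C\tau . \label{Iprop}
\end{equation}
Outside the appendices, $C$ denotes constants which depend only on $k$, $\nu$ and $q$. They do not depend on $L$, $d$, $N$, $K$ or the disorder.

\medskip\noindent{\bf Theorem.} {\it Let $0<\tau\le\delta\le1/3$ and $\eta=b\,\delta\ln(1/\delta)$. There is a function $e(s)\le C$ on $[1,2]$ such that, for all $f$ as above and all $|h_a|\le\delta$,}
\begin{equation}
\Big|\;\overline{\av f}_{h_1,\dots,h_k;s}-\overline{\av{f_0}}_{0;s}-\int g\,d\mu_s\Big|\le\delta\,e(s),\qquad\int_1^2e(s)\,ds\le C\eta^{\,c}, \label{main}
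\end{equation}
{\it where $c=1/[70(q+7)]$. Moreover, for every $s\in[1,2]$,}
\begin{equation}
\int|S|^2(1+|x|+|x'|)^q\,d\mu_s\le C . \label{mom}
\end{equation}

The term $\int g\,d\mu_s$ is $O(\delta)$, and the error is $o(\delta)$ as $\eta\to0$. No relation between $\tau$ and the sources is needed, so the theorem applies when $L\to\infty$ at fixed $T$. Below, $\simeq$ means equality up to this error, averaged over $s$.

\subsection{physical consequences, correlations, matching}

Taking $f=\prod_a(e_a,x^a)$, with unit vectors $e_a\in\V$, gives all moments of the mean position:
\begin{equation}
\overline{\prod_a(e_a,\av u_{h_a})}\simeq\overline{\Big\langle\prod_a(e_a,u)\Big\rangle_0}+\frac12\int d\mu_s\sum_{J\ne\emptyset}I_J\prod_{a\in J}(e_a,S)\prod_{a\notin J}(e_a,x). \label{allk}
\end{equation}
The renormalized potential $\hat V[v]$ is the free energy in the displaced well,\cite{LD06} and its gradient is $h-(K+s)\av u_h$. The cumulants of this force are polynomials in the moments (\ref{allk}), provided $\V$ contains the directions $v$ and $Kv$ of interest.

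For $h_a=O(\tau)$, $I_J$ is $\tau$ times a function of $h/\tau$. Integrating the force cumulant once in each argument, we find that the $k$-th cumulant of $\hat V$ has the form
\begin{equation}
\bar S^{(k)}[v_1,\dots,v_k]=F_k(v_1,\dots,v_k)+\tau^{k+1}s^{(k)}(v_1/\tau,\dots,v_k/\tau)+o(\tau^{k+1}), \label{tbl}
\end{equation}
up to gauge terms independent of one argument. Here $F_k$ is the multilinear random force term. This is the TBL ansatz of Ref.~\onlinecite{BLD}, now for non-uniform fields and any $N$. The functions $s^{(k)}$ are all determined by $\mu_s$ and the one replica moments.

For $\tau\ll\delta$, Eqs.~(\ref{Iprop}) and (\ref{mom}) allow us to replace $I_J$ by $\min_{a\in J}t_a$, at a cost $O(\tau)$. This is the small argument form of the outer solution. It has the {\it same} constant term and the {\it same} measure $\mu_s$ as the inner one, which solves the matching problem at this order. In particular the force cumulants at $0$ and at $0^+$ agree, in whatever order and direction the points are brought together.

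The simplest case is the second cumulant. Four replicas give
\begin{equation}
\overline{(e,\av u_h-\av u_0)^2}\simeq\frac12\int d\mu_s\,(e,S)^2\Big[(h,S)\coth\frac{(h,S)}{2\tau}-2\tau\Big], \label{coth}
\end{equation}
which is the form found in Ref.~\onlinecite{LD06} under the droplet assumption. In the outer region, for any $n\ge2$,
\begin{equation}
\overline{(e,\av u_h-\av u_0)^n}\simeq\int_{(h,S)>0}d\mu_s\,(h,S)\,(e,S)^n+O(\tau). \label{shock}
\end{equation}
Thus the shocks met along a direction $\hat h$ have density $(\hat h,S)\,d\mu_s$. At zero source one obtains
\begin{equation}
\overline{\big(\av{(e,u)^2}-\av{(e,u)}^2\big)^n}\simeq\tau\,\frac{((n-1)!)^2}{2\,(2n-1)!}\int d\mu_s\,(e,S)^{2n}, \label{chin}
\end{equation}
which is (\ref{droplaw}) with its amplitudes.

When (\ref{unit}) holds for large enough $q$, H\"older's inequality and (\ref{mom}) show that the cusp amplitude $\int|(e,S)|^3d\mu_s$ and the droplet amplitudes for $n\ge2$ can only tend to zero together. A cusp therefore implies droplets, and conversely. They can both vanish, as they do without disorder. Appendix~\ref{app:fbm} shows that they do not for fractional Brownian potentials.

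\section{Rare events from STS and convexity}
\label{sec:rare}

\subsection{degeneracies of several states}

Let $\tilde P$ be an equal mixture of $j+1$ states whose free energies lie within $\lambda$ of the total free energy. Then $\tilde P\le e^{\lambda/\tau}P$. The determinant of its covariance in $j$ directions is large when the states span a large simplex. The following bound therefore limits the probability of such a degeneracy. It is an analog of Minami's estimate for random Schr\"odinger operators.\cite{minami}

\medskip\noindent{\bf Lemma 1.} {\it Let $e_1,\dots,e_j$ be orthonormal, $\Gamma_{il}=(e_i,G_se_l)$ and $\lambda\ge\tau$. For any source there is a random variable, of mean at most $C_j\lambda^j\det\Gamma$, which bounds $\det{\rm Cov}_{\tilde P}\big((e_1,u),\dots,(e_j,u)\big)$ for all probability measures $\tilde P\le e^{\lambda/\tau}P_{h,s}$.}

\medskip
The first two steps of the proof are deterministic. They apply to any family $P_y(dz)\propto e^{y\cdot z/\tau}P_0(dz)$ on $\mathbb R^j$ for which $\Psi(y)=\tau\ln\int e^{y\cdot z/\tau}P_0(dz)$ is finite everywhere. Define the compact convex set
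\[
\Cy=\{z:\ \Psi(y')\ge\Psi(y)+z\cdot(y'-y)-\lambda\ \text{ for all }y'\},
\]
which contains the mean $\bar z=\nabla\Psi(y)$. We use two classical facts. First,\cite{rock}
\[
\max_{z\in\Cy}e\cdot z=\inf_{t>0}\frac{\Psi(y+te)-\Psi(y)+\lambda}t .
\]
Second,\cite{john} if $\Cy$ has an interior, there are a point $z_y$ and a centered ellipsoid ${\cal B}_y$ with $z_y+{\cal B}_y\subset\Cy\subset z_y+j{\cal B}_y$.

(i) Let $w$ be any number larger than the width of $\Cy$ along $e$. By the first fact, some $t>0$ satisfies $\Psi(y+te)-\Psi(y)-te\cdot\bar z+\lambda\le tw$. Convexity then forces $t\ge\lambda/w$. For $\tilde P\le e^{\lambda/\tau}P_y$ the exponential Chebyshev inequality gives
\[
\tilde P\big(e\cdot(z-\bar z)>w+a\big)\le e^{-ta/\tau}\le e^{-a/w}\qquad(a\ge0).
\]
The same holds for $-e$, so ${\rm Var}_{\tilde P}(e\cdot z)\le C_jw^2$ in every direction. Comparing with the quadratic form of ${\cal B}_y$, and writing $|\cdot|$ for volume,
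\begin{equation}
\det{\rm Cov}_{\tilde P}\le C_j|\Cy|^2. \label{step1}
\end{equation}
If $\Cy$ has no interior, one width is zero and both sides vanish.

(ii) Let $\Sigma(z)=\{y':z\in{\cal C}_{y'}\}$, and take $z\in z_y+\frac12{\cal B}_y$. Then $y\in\Sigma(z)$ and $z+\frac12{\cal B}_y\subset\Cy$. For $y'\in\Sigma(z)$ and $z'\in\Cy$, adding the two defining inequalities gives $(z'-z)\cdot(y'-y)\le2\lambda$. Hence $\Sigma(z)-y$ lies in $4\lambda$ times the polar ellipsoid of ${\cal B}_y$, and $|{\cal B}_y|\,|\Sigma(z)|\le C_j\lambda^j$. For any bounded domain $\Omega$ we exchange the order of integration:
\begin{equation}
\int_\Omega|\Cy|^2dy\le C_j\int dz\int_\Omega dy\;{\bf 1}\big[z\in z_y+\tfrac12{\cal B}_y\big]\,|{\cal B}_y|\le C_j\lambda^j\Big|\bigcup_{y\in\Omega}\Cy\Big|. \label{step2}
\end{equation}

(iii) Now take $z_i=(e_i,u)$. Since $W=o(|u|^2)$, comparison with Gaussian integrals gives $\Psi(y)=\frac12y\cdot\Gamma y+o(|y|^2)$. The definition of $\Cy$ then places it within $o(|y|)$ of $\Gamma y$. For a growing cube $\Omega$, the union in (\ref{step2}) has volume at most $(\det\Gamma+o(1))|\Omega|$. By STS the law of $|\Cy|$ does not depend on the source. Apply Fatou's lemma to the average of $\min(|\Cy|^2,n)$ over $\Omega$, and let $n\to\infty$. This gives $\overline{|\Cy|^2}\le C_j\lambda^j\det\Gamma$, which proves the lemma.

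\medskip
The power $\lambda^j$ is optimal. Indeed $\int_\Omega\det\Psi''=|\nabla\Psi(\Omega)|=(\det\Gamma+o(1))|\Omega|$, and space averages of an integrable stationary field are uniformly integrable. Hence
\begin{equation}
\overline{\det{\rm Cov}_{P_{h,s}}}=\tau^j\det\Gamma \label{exact}
\end{equation}
exactly. For $j=1$ this is the usual STS identity. In general it expresses conservation of mass under the Lagrangian map of the Burgers equation.\cite{beckhanin}

\subsection{three wells}

Lemma 1 does not exclude three collinear states. For these we vary the mass, which couples to $|u|^2$. Three distinct points on a paraboloid are never collinear.

We first localize the measure. Let $U_0=20(1+\rho)$. Write $P_{y,s}$ as a reweighting of $P_{0,0}$, and bound the normalization below by Jensen's inequality. For $|y|\le3$, $s\in[1,2]$ and $t\ge U_0$ this gives
\begin{equation}
P_{y,s}(|u|>t)\le\exp\Big\{-\frac1\tau\Big[\frac s2(t^2-\rho^2)-3(t+\rho)\Big]\Big\}\le e^{-t^2/4\tau}. \label{tail}
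\end{equation}
We may thus condition on the ball $|u|\le U$, for any $U\ge U_0$. Averages of the polynomially bounded observables used below change by at most $Ce^{-1/\tau}$.

Fix numbers $U$, $\varepsilon\le1$ and $\lambda\ge\tau$, and call a sample {\it regular} if $U_0\le U$. In a regular sample, call a point of $\V$ of norm at most $U$ a {\it well} at $(y,s)$ if the open ball of radius $\varepsilon$ around it has weight at least $e^{-\lambda/\tau}$ under the conditioned $P_{y,s}$.

\medskip\noindent{\bf Lemma 2.} {\it Let $y\in\V$, $|y|\le1$, and $s\in[1,2]$. (a) For $\sigma\ge4\varepsilon$, the probability that a sample is regular and has two wells at distance at least $\sigma$ is at most $C\lambda/\sigma^2$. (b) There is $\kappa=\kappa(\nu)\geq3$ such that the probability that a sample is regular and has three wells at mutual distances at least $\kappa\varepsilon$, averaged over $y$ and $s$, is at most $C\lambda^2U^3b/\varepsilon^6$.}

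\medskip
Let $\tilde P$ be the equal mixture of the Gibbs measures conditioned on the two, or three, wells. The ball $|u|\le U$ has weight at least $1/2$. Hence $\tilde P$ has density at most $e^{\lambda/\tau}$ with respect to both the conditioned and the unconditioned measure. In case (a), one of the $\nu$ coordinates has variance at least $\sigma^2/C$ under $\tilde P$, and Lemma 1 with $j=1$ applies.

In case (b), for $\kappa$ large enough, at least half of the unit vectors $e\in\V$ separate the projections of the three balls by $\varepsilon$. It is thus enough to bound the probability of this event for fixed $e$. Take configurations $u^1,u^2,u^3$ in the three wells, ordered by $z^i=(e,u^i)$. Put
\[
\gamma_1=z^3-z^2,\qquad\gamma_3=z^2-z^1,\qquad\gamma_2=-\gamma_1-\gamma_3,\qquad w=\sum_i\gamma_iu^i .
\]
With $\hat u=(\gamma_1u^1+\gamma_3u^3)/(\gamma_1+\gamma_3)$ one has the identity
\[
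\sum_i\gamma_i|u^i|^2=\frac{\gamma_1\gamma_3}{\gamma_1+\gamma_3}|u^1-u^3|^2+(w,\hat u+u^2).
\]
The first term on the right is at least $2\varepsilon^3$. Therefore $\varepsilon^3\le|\sum_i\gamma_iQ(u^i)|+U|w|$, where $Q=|u|^2/2$.

For any observable $Y$, the sum $\sum_i\gamma_iY(u^i)$ is, up to sign, the determinant with rows $(1,z^i,Y(u^i))$. Its mean square over three independent replicas equals $6\det{\rm Cov}(z,Y)$. Expanding $|w|^2$ in an orthonormal basis $e_1=e,e_2,\dots$ of the full configuration space, we obtain
\begin{equation}
\varepsilon^6\le54\Big[\det{\rm Cov}_{\tilde P}(z,Q)+U^2\sum_{l\ge2}\det{\rm Cov}_{\tilde P}\big(z,(e_l,u)\big)\Big]. \label{three}
\end{equation}
By Lemma 1, the sum is bounded by a variable of mean at most $C\lambda^2{\rm tr}\,G_s\le C\lambda^2b$.

For the first term, note that the conditioned measures form an exponential family in $(z,-Q)$, with parameters $((e,y),s)$. Its sets ${\cal C}$ lie in the convex hull of the support, hence in a rectangle of area $U^3$. By (\ref{step1}) and (\ref{step2}), the integral of the first term over $y$ and $s$ is at most $C\lambda^2U^3$ in every regular sample. Markov's inequality now gives (b).

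\section{Matching}
\label{sec:match}

We now prove the theorem. STS lets us average over a common shift of all sources. We divide the shifts into small cells, and compare the two sides of (\ref{main}) in each cell of a fixed sample.

\subsection{general bounds}

At fixed $s$, and for $y\in\V$, define
\[
A(y)=\av f_{y+h_1,\dots,y+h_k}-\av{f_0}_y,\qquad D(y)=\frac1\tau\av{g(x,x')}_y,\qquad\chi(y)=\frac1\tau\av{|x-\av x_y|^2}_y .
\]
Let $\Gamma$ be the restriction of the quadratic form $G_s$ to $\V$. If $f$ is replaced by $f_y=f(\cdot-\Gamma y)$, with every replica shifted, STS shows that $\overline{A(y)-D(y)}$ equals the difference in (\ref{main}) for every $y$.

The susceptibility $\chi$ is the divergence of $\av x_y$. If $x$ is confined to a set of diameter $d_0$, Gauss' theorem gives
\begin{equation}
\int_{|y-y_0|\le t}\chi(y)\,dy\le Cd_0\,t^{\nu-1}. \label{div}
\end{equation}

Split $A=A_1+A_2$, with $A_1=\av f_{y+h}-\av f_y$ and $A_2=\av f_y-\av{f_0}_y$. Split $D=D_1+D_2$ according to $I_J=[I_J(t)-I_J(0)]+I_J(0)$. With $\|\cdot\|$ the supremum over the convex hull of the support,
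\begin{equation}
|A_1|+|D_1|\le C\delta\,\|\nabla f\|\Big[\chi(y)+\sum_a\int_0^1\chi(y+th_a)\,dt\Big],\qquad|A_2|+|D_2|\le C\tau\,\|\nabla^2f\|\,\chi(y). \label{basic}
\end{equation}
For $A_1$, differentiate along $y+th$. Each term is $\tau^{-1}{\rm Cov}(f,(h_a,x^a))$, which is bounded by resampling replica $a$. For $A_2$, expand $f$ and $f_0$ about the thermal mean, where the linear terms average to zero. For $D$, use (\ref{Iprop}) together with $|c_J|\le C\|\nabla f\||S|$ for $J\neq\emptyset$ and $|c_J|\le C\|\nabla^2f\||S|^2$ for $|J|\ge2$.

Two cases are exact. Let $\Psi''=\tau^{-1}{\rm Cov}(x)$. If $f$ is affine, with gradients $\gamma_a$, then
\begin{equation}
A_1=\sum_a\int_0^1\gamma_a\cdot\Psi''(y+th_a)h_a\,dt,\qquad D_1=\sum_a\gamma_a\cdot\Psi''(y)h_a. \label{affine}
\end{equation}
If $f$ has degree at most two, then $A_2=D_2$, because $I_J(0)=-\tau$ for $|J|=2$.

Condition on $|u|\le U_0$ and average $y$ over the unit ball. By (\ref{div}) and (\ref{basic}), the average of $|A|+|D|$ is at most $C\delta U_0^{q+1}$. With (\ref{unit}) this proves $e(s)\le C$. The same average proves (\ref{mom}). We may therefore assume that $\eta$ is small.

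\subsection{reduction to a cell}

We choose the scales
\begin{equation}
\ell=\frac{\eta^{1/2}}b,\qquad\sigma=\eta^{1/70},\qquad\varepsilon=\sigma^5,\qquad U=\sigma^{-1/(q+7)},\qquad\lambda=5U\ell. \label{scales}
\end{equation}
Then $\ell$ and $\delta/\ell$ are both at most $\eta^{1/2}$. Also $\tau\le\eta$ and $\ell/\tau\ge\eta^{-1/2}\ln(1/\tau)$.

Let $w$ be a smooth probability density on the cell $|y-y_0|\le\ell$, with $w\le C\ell^{-\nu}$ and $|\nabla w|\le C\ell^{-\nu-1}$. Put
\[
Z(y_0)=\Big|\int w\,(A-D)\,dy\Big|,\qquad M(y_0)=\ell^{-\nu}\int_{|y-y_0|\le2\ell}\chi\,dy .
\]
The difference in (\ref{main}) is at most the average of $Z$ over the disorder and over $|y_0|\le1$.

Samples which are not regular contribute at most $C\delta\,\overline{U_0^{q+1}{\bf 1}[U_0>U]}\le C\delta/U$. In a regular sample we condition on $|u|\le U$. Then (\ref{div}) and (\ref{basic}) give
\begin{equation}
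Z\le C\delta U^qM,\qquad M\le CU/\ell,\qquad\int_{|y_0|\le1}M\,dy_0\le CU. \label{crude}
\end{equation}
Within a cell we replace $f_y$ by the fixed function $f_{y_0}$, which we again call $f$. By (\ref{basic}) this costs at most $C\delta\ell U^qM$.

Next consider the wells at $(y_0,s)$. The points which are not wells can be covered by $(3U/\varepsilon)^\nu$ balls, each of weight less than $e^{-\lambda/\tau}$. Moving the source by $2\ell$ changes weights by a factor at most $e^{4U\ell/\tau}$. For all sources in use, these points thus have total weight at most $(3U/\varepsilon)^\nu e^{-\ell/\tau}$. By (\ref{scales}) this is less than any fixed power of $\tau$, so any set of such points may be discarded.

If there are three wells at mutual distances at least $\kappa\varepsilon$, we call this a three well cell and use only (\ref{crude}). Otherwise all wells lie within $\kappa\varepsilon$ of two of them, $x_0$ and $x_1$, which may coincide. We keep only these two balls of radius $\kappa\varepsilon$. We speak of a one well cell if $|x_1-x_0|<\sigma$, and of a two well cell otherwise.

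\subsection{one well}

The support now has diameter at most $C\sigma$, and discarding the rest has at most doubled $\chi$. In $A_1-D_1$, subtract from $f$ its affine Taylor polynomial at $x_0$. The remainder has gradient at most $C\sigma U^q$, so (\ref{basic}) applies. For the polynomial, (\ref{affine}) shows that the two terms differ only by a translation of $w$ by at most $\delta$.

In $A_2-D_2$, subtract the quadratic Taylor polynomial, which contributes nothing. The remainder has Hessian at most $C\sigma U^q$. Altogether
\begin{equation}
Z\le C\delta U^q(\sigma+\delta/\ell)\,M. \label{one}
\end{equation}

\subsection{two wells}

Let $S=x_1-x_0$. Define $E(y)$ by writing the weight of the ball around $x_1$ as $p(E(y))$. Its gradient is the difference of the two conditional means, so
\begin{equation}
\nabla E=-S+O(\varepsilon),\qquad E(y+h_a)=E(y)-t_a+O(\varepsilon\delta). \label{gradE}
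\end{equation}
Along each line parallel to $S$ the function $E$ is monotone, with slope at least $\sigma/2$ in modulus. For any function $\varphi$ it follows that
\begin{equation}
\int w\,|\varphi(E(y))|\,dy\le\frac C{\ell\sigma}\int|\varphi(E)|\,dE. \label{line}
\end{equation}

Let $\pi(n)$ be the law of the occupation numbers $n=(n_1,\dots,n_k)$ at sources $y+h_a$. Let $\pi_0(n)$ be their law when all replicas follow a single one at source $y$. Denote by $A^{(i)},D^{(i)}$ the functions $A,D$ of the measure conditioned on ball $i$. With $p=p(E(y))$ one has exactly
\begin{align*}
A&=\sum_n[\pi(n)-\pi_0(n)]\,\av{f|n}_{y+h}+(1-p)A^{(0)}+pA^{(1)},\\
D&=\frac{2p(1-p)}\tau\av{g|0,1}_y+(1-p)^2D^{(0)}+p^2D^{(1)} .
\end{align*}
We make three simplifications.

(i) We drop $A^{(i)}$ and $D^{(i)}$. By (\ref{basic}), and (\ref{div}) with $d_0=2\kappa\varepsilon$, their averages with weight $w$ are at most $C\delta U^q\varepsilon/\ell$.

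(ii) We replace positions by the centers $x_0,x_1$. In $A$ the cost is $C\varepsilon U^q\sum_n|\pi-\pi_0|$, and
\[
\sum_n|\pi-\pi_0|\le C\big[p(1-p)+p(E-C\delta U)-p(E+C\delta U)\big].
\]
The integral of the right side over $E$ is at most $C\delta U$. In $D$ we use $|\nabla g|\le C\delta U^{q+1}$, which follows from (\ref{Iprop}), and $\int p(1-p)\,dE=\tau$.

(iii) We replace $E(y+h_a)$ by $E(y)-t_a$. This changes the occupation probability of replica $a$ by at most $p(E-t_a-C\varepsilon\delta)-p(E-t_a+C\varepsilon\delta)$, whose integral is $2C\varepsilon\delta$.

By (\ref{line}), these steps cost at most $C\delta U^{q+1}\varepsilon/(\ell\sigma)$. They reduce $A-D$ to $\Theta(E(y))$, where
\[
\Theta(E)=\Phi(E)-2g(x_0,x_1)\,\frac{p(E)(1-p(E))}\tau .
\]
By the definition of $g$, $\int\Theta\,dE=0$. Beyond $|E|=C\delta U$, $\Theta$ decays exponentially on the scale $\tau$, and one has
\[
\int|\Theta|\,dE\le C\delta U^{q+1},\qquad\int|E\,\Theta|\,dE\le C\delta^2U^{q+2}.
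\]

On each line parallel to $S$ we take $E$ as the integration variable. By (\ref{gradE}) the Jacobian is $|S|^{-1}(1+O(\varepsilon/\sigma))$. As a function of $E$, the weight $w$ has Lipschitz constant at most $C\ell^{-\nu-1}/\sigma$. After replacing the Jacobian by $|S|^{-1}$, we may subtract from $w$ its value at $E=0$, since $\Theta$ has zero integral. Integrating over the lines which meet the cell, we obtain
\begin{equation}
Z\le\frac{C\delta U^{q+2}}{\ell\sigma^2}\Big(\varepsilon+\frac\delta\ell\Big). \label{two}
\end{equation}

\subsection{sum over cells}

We now average over the disorder, $y_0$ and $s$. For one well cells we use (\ref{one}) and (\ref{crude}). For two well cells we use (\ref{two}) and Lemma 2(a). For three well cells we use (\ref{crude}) and Lemma 2(b). Adding the samples which are not regular,
\begin{equation}
\int_1^2e(s)\,ds\le C\Big[U^{q+1}\sigma+U^{q+3}\frac\varepsilon{\sigma^4}+U^{q+6}\frac{b\ell}{\varepsilon^6}+\frac1U\Big]. \label{sum}
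\end{equation}
By (\ref{scales}), $\varepsilon/\sigma^4=\sigma$ and $b\ell/\varepsilon^6=\varepsilon$. The right side is thus at most $C/U=C\eta^c$. Neither the classification of cells nor the bounds on $Z$ depend on $f$ or the $h_a$. This proves the theorem.

\subsection{partial boundary layers}

The FRG equations also involve cumulants in which some points are close while others stay at a distance of order one.\cite{BLD} Let $f$ depend, with the same bounds, on further replicas $z^i$ whose sources satisfy $H_i\in\V$, $|H_i|\le1$. Then (\ref{main}) still holds, with the $z^i$ as spectators in $f_0$ and $g$, and with
\[
\mu_s\ \to\ \frac1\tau\,\overline{P_{0,s}(dx)P_{0,s}(dx')\prod_iP_{H_i,s}(dz^i)} .
\]
The modulus of the error is now averaged over the $H_i$ as well as over $s$, and $k$ counts all replicas in the constants.

To see this, use $f_y(x)=\av{f(x-\Gamma y,z-\Gamma y)}_{y+H}$ in each sample. The only step which changes is the replacement of $f_y$ by $f_{y_0}$. By the argument used for $A_1$, the $y$ derivatives of $\nabla f_y$ and $\nabla^2f_y$ are at most $CU^q[1+\sum_i\chi(y+H_i)]$. By (\ref{div}), the average of this bound over the $H_i$ is at most $CU^{q+1}$. The replacement adds $C\ell U^{q+2}$ to (\ref{sum}), which is negligible.

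\section{Discussion and prospects}
\label{sec:disc}

The two state structure of droplets need not be postulated for pinned manifolds. It follows from STS and convexity once the reduced temperature is small. The estimate which excludes three states within an energy $\tau$ also excludes them within a larger energy $\lambda$, and this prevents shocks from clustering. That is why a single measure governs both the TBL and the cusp. Neither step uses an ordering of configurations, so $N>1$ is no harder than $N=1$. For $d=0$ the theorem also describes decaying potential Burgers turbulence in $N$ dimensions, from the dissipative to the inertial range, at most times.

The result has the following limitations.

First, the error is controlled on average over the mass. Appendix~\ref{app:exc} shows that exceptional masses can exist. The exponent $c$ is surely far from optimal.

Second, we need $b\,\delta\ln(1/\delta)\ll1$. For $d<2$, or with the smooth regulator in $d<4$, this is the whole range $\delta\ll1$. For the plain mass in $d\ge2$ it covers the TBL and an overlap with the outer region that grows without bound, but it stops near $\delta\sim1/b$. Since $b$ grows with $N$, nothing is implied about replica symmetry breaking when $N\to\infty$ is taken first.

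Third, we work with the cumulants of $\hat V$. The second one coincides with that of the effective action, and the higher ones differ from theirs by tree diagrams.\cite{LD06,LD10} We have not computed $\mu_s$, nor the $\beta$-function for $N>1$ or $d>0$. Any such calculation must reproduce (\ref{allk}) at small arguments, which may help in fixing its anomalous terms. It also remains to prove that the cusp amplitude stays non-zero for general short range disorder.

\appendix

\section{fractional Brownian disorder}
\label{app:fbm}

Let $0\le d\le3$, $N\ge1$ and $m=1/L$, on a periodic lattice (a single site if $d=0$). Let the $W(\cdot,{\bf r})$ be independent centered Gaussian fields with $W(0,{\bf r})=0$ and $\overline{(W(u,{\bf r})-W(u',{\bf r}))^2}=|u-u'|^{2\alpha}$, where $0<\alpha<1$. Set $\zeta=(4-d)/(4-2\alpha)$. In the unit $L^\zeta$ one has $\tau=TL^{-\theta}$ and $K=1-L^2\nabla^2$, and the potential has the law of $L^{-d/2}\sum_{\bf r}W(u_{\bf r},{\bf r})$.

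We prove two statements, at fixed $T$ and large $L$. First, all moments of $\rho$ are bounded, so that (\ref{unit}) holds with $\xi=CL^\zeta$. Second, for both regulators of Section~\ref{sec:bl} and all $s\in[1,2]$,
\begin{equation}
\int|S_1|^3\,d\mu_s\ge1/C, \label{nonzero}
\end{equation}
where $S_1$ is the first component of the center of mass of $S$. In (\ref{coth})--(\ref{chin}), with $e$ and $h$ along this direction, the displayed terms are therefore truly the leading ones. Constants in this appendix may depend on $d,N,\alpha,T$ and on the order of the moment, but not on $L$.

\subsection{upper bound on the displacements}

We adapt the multiscale argument given at $T=0$ in Ref.~\onlinecite{DEP}. We allow $K=-L^2\nabla^2+{\sf m}\ge1$, where ${\sf m}$ is a symmetric convolution whose kernel has $\ell^1$ norm at most $17$. Let $\Xi=\|\av{|u_{\bf 0}|^2}^{1/2}\|_p$, where $\|\cdot\|_p$ is the disorder $L^p$ norm and $p\ge2$. It is finite at each $L$, because $\sup_u|W(u,{\bf r})|/(1+|u|)$ has Gaussian tails.\cite{bogachev} This already settles $d=0$, where the rescaled potential does not depend on $L$.

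Let $t\le1$. Suppose that $\phi$ is supported on at most $C(tL)^d$ sites, with $|\phi_{\bf r}|\le C$ and $(\phi,K\phi)\le Ct^{d-2}$. Let $\Psi=\tau\ln Z$, and let $F[W]$ be the free energy at zero source. A change of variables gives
\[
\Psi(aK\phi)-\Psi(0)=\tfrac12a^2(\phi,K\phi)+F[W]-F[W(\cdot+a\phi)].
\]
Subtract from the shifted potential the Gaussian constant $L^{-d/2}\sum_{\bf r}W(a\phi_{\bf r},{\bf r})$, whose norm is at most $Ct^{d/2}|a|^\alpha$. The two free energies then have the same mean, given the disorder outside the support of $\phi$.

The Gaussian Poincar\'e inequality\cite{pisier} states that $\|F-\overline F\|_p\le C_p\|\,|\nabla F|\,\|_p$, with the gradient taken in the Cameron--Martin norm. We apply it to the disorder on the support, where $|\nabla F|^2\le L^{-d}\sum_{{\bf r}\in{\rm supp}\,\phi}\av{|u_{\bf r}|^2}^\alpha$. Each free energy thus differs from its conditional mean by at most $Ct^{d/2}\Xi^\alpha$ in norm. The exponential Chebyshev inequality with sources $\pm aK\phi$, $a>0$, now gives
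\begin{equation}
\big\|\av{(K\phi,u)^2}^{1/2}\big\|_p\le\frac Ca\Big[\tau+a^2t^{d-2}+t^{d/2}(\Xi^\alpha+a^\alpha)\Big]. \label{onescale}
\end{equation}

Next we use a finite range decomposition, of the type given in Ref.~\onlinecite{bauer}. Write $-\nabla^2=4d\sin^2(\vartheta/2)$ and define
\[
\Pi_j=\Big[\frac{\sin(2^j\vartheta/2)}{2^j\sin(\vartheta/2)}\Big]^4,\qquad G^{(j)}=\frac{\Pi_j-\Pi_{j+1}}{-L^2\nabla^2}.
\]
Both are polynomials in $\nabla^2$, of degree at most $2^{j+2}$. With $t=2^j/L$ one has
\[
0\le G^{(j)}\le Ct^2\Pi_j,\qquad\Pi_j\le\min\big(1,C(2^j\vartheta)^{-4}\big).
\]
For $d\le3$, the sum of $G^{(j)}$ over Fourier modes is thus at most $Ct^{2-d}$, and its kernel has $\ell^1$ norm at most $Ct^2$. Choose $2^{j_0}$ to be a small constant times $L$, and write
\begin{equation}
u=\sum_{j<j_0}KG^{(j)}u+\Pi_{j_0}u-{\sf m}\sum_{j<j_0}G^{(j)}u. \label{decomp}
\end{equation}
By translation invariance, the last term contributes at most $\Xi/2$ to $\Xi$.

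Each component of $(KG^{(j)}u)_{\bf 0}$ equals $t^{2-d}(K\phi,u)$, where $\phi=t^{d-2}G^{(j)}L^d{\bf 1}_{\bf 0}$ has the properties required above. The term $\Pi_{j_0}u$ has the same form, with $t=1$ and $\phi=K^{-1}\Pi_{j_0}L^d{\bf 1}_{\bf 0}$. In (\ref{onescale}) take
\[
a=t^{1-d/4}(1+\Xi)^{\alpha/2}+(\tau t^{2-d})^{1/2}.
\]
The sum of $(\tau t^{2-d})^{1/2}$ over scales is bounded, since $\theta>0$ and $\zeta>0$. The contribution of each scale is at most $Ca$. Summing, $\Xi\le C(1+\Xi)^{\alpha/2}+\Xi/2$, and hence $\|\rho\|_p\le\Xi\le C$.

\subsection{lower bound on the cusp}

Let $\Pi$ project on constant configurations, and let $x=\Pi u\in\mathbb R^N$. As a reference we use $K_*=-L^2\nabla^2+\Pi-8(1-\Pi)$. Since $-L^2\nabla^2\ge16$ on non-constant modes, $K_*\ge1$ and the preceding bound applies. The operator $K+s{\sf B}-K_*$ equals $s$ on constants, and lies between $9$ and $11$ on the other modes.

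Choose a smooth compactly supported $\psi_1$ on $\mathbb R^N$, with Hessian at least $-8$, such that $\psi_1(u)=0$ for $|u_1|\le1/10$ and $\psi_1(\pm e_1)\le-2$. A function of $u_1$ with second derivative at least $-7$, times a slowly varying transverse cutoff, will do. Put $\psi(u)=\Lambda^2\psi_1(u/\Lambda)$ with $\Lambda$ a large constant, and shift each $W(\cdot,{\bf r})$ by $L^{-d/2}\psi$. With a uniform source $ye_1$, the energy exceeds the reference energy by
\[
Y(u)=\tfrac12\big(u,(K+s{\sf B}-K_*)u\big)+L^{-d}\sum_{\bf r}\psi(u_{\bf r})-yx_1 .
\]
The middle term is at least $\psi(x)-4|u-x|^2$. Hence $Y\ge-|y|$ on the slab $|x_1|\le1$, whose Gibbs weight is therefore at most $e^{|y|/\tau}Z_*/Z$.

To bound $Z$ below, apply Jensen's inequality in the reference measure with the constant source $v=\pm\Lambda e_1$, of the same sign as $y$:
\[
-\tau\ln\frac Z{Z_*}\le\av{Y+(v,u)}_v-\int_0^1(v,\av u_{tv})\,dt\le\tfrac12(1+s)\Lambda^2+\psi(v)-|y|\Lambda+C(\Lambda+|y|).
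\]
The second inequality follows by expanding $Y$ about $v$. It holds for all $y$ with probability at least $1/2$, with $C$ independent of $\Lambda$, because $\av{|u-tv|^2}_{tv}$ has a bounded mean by STS. For $\Lambda$ large the right side is below $-|y|-1$. The slab then has weight at most $e^{-1/\tau}$ for every $y$.

The squared Cameron--Martin norm of the shift is proportional to $\int|\hat\psi(k)|^2|k|^{N+2\alpha}dk$, which is finite and independent of $L$. By the Cameron--Martin formula\cite{bogachev} and the Schwarz inequality, the same event has probability at least $1/C$ for the unshifted disorder.

On this event, let $P_+(y)$ be the Gibbs probability that $x_1>0$. Two replicas on opposite sides either have $|S_1|\ge1$ or both lie in the slab. Hence
\[
\frac{dP_+}{dy}\le\frac1{2\tau}\Big[\av{|S_1|^3}_y+e^{-1/\tau}\Big].
\]
By STS and Chebyshev's inequality, $P_+(y_*)-P_+(-y_*)\ge1/2$ outside an event of probability $C/y_*^2$. Fix $y_*$ large, integrate over $|y|\le y_*$, and average over the disorder. Since $\tau^{-1}\overline{\av{|S_1|^3}_y}=\int|S_1|^3d\mu_s$ for all $y$, we obtain (\ref{nonzero}).

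\section{an exceptional mass}
\label{app:exc}

Take $d=0$, $N=1$, $K=1$ and $W(u)=-\frac54\,{\rm dist}(u-\beta,\mathbb Z)^2$, with $\beta$ uniform on $[0,1]$. STS holds, and so does (\ref{unit}) at small $\tau$. At $s=3/2$ the total energy is convex and piecewise linear, with slope $\frac52(n+\beta)$ on the unit interval centered at $n+\beta$.

With probability of order $\tau$, one of these slopes is smaller than $\tau$ in modulus. The Gibbs measure is then spread over a whole unit interval. For
\[
f=(x^1-x^2)^2(x^2-x^3)^2(x^3-x^1)^2
\]
at zero source this gives $\overline{\av f}\ge\tau/C$. On the other hand $f_0=g=0$, since $f$ vanishes whenever the replicas take only two values. Thus $e(3/2)$ does not tend to zero with $\tau$, and (\ref{main}) cannot be strengthened to hold at every mass.

\begin{thebibliography}{99}
\bibitem{wiese} K. J. Wiese, Rep. Prog. Phys. {\bf 85}, 086502 (2022).
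\bibitem{sts} U. Schulz, J. Villain, E. Br\'ezin and H. Orland, J. Stat. Phys. {\bf 51}, 1 (1988); T. Hwa and D. S. Fisher, Phys. Rev. B {\bf 49}, 3136 (1994).
\bibitem{droplets} D. S. Fisher and D. A. Huse, Phys. Rev. B {\bf 38}, 386 (1988); {\bf 43}, 10728 (1991).
\bibitem{fisher} D. S. Fisher, Phys. Rev. Lett. {\bf 56}, 1964 (1986).
\bibitem{chauve} P. Chauve, T. Giamarchi and P. Le Doussal, Phys. Rev. B {\bf 62}, 6241 (2000).
\bibitem{BLD} L. Balents and P. Le Doussal, Ann. Phys. {\bf 315}, 213 (2005), cond-mat/0408048.
\bibitem{LD06} P. Le Doussal, Europhys. Lett. {\bf 76}, 457 (2006).
\bibitem{LD10} P. Le Doussal, Ann. Phys. {\bf 325}, 49 (2010), arXiv:0809.1192.
\bibitem{MLD} C. Monthus and P. Le Doussal, cond-mat/0407289.
\bibitem{toy} P. Le Doussal and C. Monthus, Physica A {\bf 317}, 140 (2003).
\bibitem{LMW} P. Le Doussal, M. M\"uller and K. J. Wiese, Phys. Rev. B {\bf 77}, 064203 (2008).
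\bibitem{TT} G. Tarjus and M. Tissier, arXiv:1910.03530.
\bibitem{middleton} A. A. Middleton, P. Le Doussal and K. J. Wiese, Phys. Rev. Lett. {\bf 98}, 155701 (2007).
\bibitem{DEP} B. Dembin, D. Elboim and R. Peled, arXiv:2504.10379.
\bibitem{boritchev} A. Boritchev, arXiv:1312.6971.
\bibitem{minami} N. Minami, Commun. Math. Phys. {\bf 177}, 709 (1996).
\bibitem{rock} R. T. Rockafellar, {\it Convex Analysis} (Princeton University Press, 1970), Sec.~23.
\bibitem{john} F. John, in {\it Studies and Essays Presented to R. Courant} (Interscience, 1948), p.~187.
\bibitem{beckhanin} J. Bec and K. Khanin, Phys. Rep. {\bf 447}, 1 (2007).
\bibitem{bogachev} V. I. Bogachev, {\it Gaussian Measures} (American Mathematical Society, 1998), Chap.~2.
\bibitem{pisier} G. Pisier, in {\it Probability and Analysis}, Lecture Notes in Mathematics {\bf 1206} (Springer, 1986), p.~167.
\bibitem{bauer} R. Bauerschmidt, Probab. Theory Relat. Fields {\bf 157}, 817 (2013).
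\end{thebibliography}

\end{document}
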